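\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Simple closed curves in stable covers, by tubing and pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter gave four conditions for a homology class in a regular cover of a surface to be represented, after stabilization, by an elevation of a nonseparating simple closed curve. We give a short proof of this characterization for every finitely generated deck group. Double points are cancelled in pairs by attaching tubes, and the homology class is then corrected by pushing the feet of the tubes. We also show that one condition, parity, must be amended in certain cases where the deck group has elements of order four, and we determine exactly which cases these are.
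\end{abstract}

\maketitle

\section{Introduction}

On a closed oriented surface, a nonzero homology class contains a simple closed curve precisely when it is indivisible. For a regular cover $f:X\to Y$ with deck group $G$, the analogous problem is to recognize the \emph{relatively geometric} classes in $H_1(X)$. These are the classes of compact \emph{elevations}, that is, of components of the preimage, of simple closed curves on $Y$. Even their span is hard to describe: it can be a proper subgroup when $G$ is finite \cite{KS,MP}.

Salter \cite{Sal} discovered that for nonseparating curves the problem has an algebraic answer if one may \emph{stabilize} the cover by adding handles to $Y$. The purpose of this note is to give a short proof of his result. Throughout, $Y$ is a connected oriented surface of finite type, $G$ is any finitely generated group, and $X$ is connected. As in \cite{Sal}, the cover is trivial over a distinguished boundary circle $\Delta_0$ of $Y$, along which stabilization takes place.

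\begin{maintheorem}[Stable realization]\label{thm:A}
Let $v\in H_1(X)$. There is a stabilization in which $v$ is the class of an elevation of a nonseparating simple closed curve if and only if there is a stabilization in which $v$ satisfies the conditions of Theorem~\ref{thm:B}.
\end{maintheorem}

\begin{maintheorem}[The four conditions]\label{thm:B}
Let $v\in H_1(X)$ be the class of an elevation of a nonseparating simple closed curve. Then its stabilizer $G_v$ is finite cyclic, and in some stabilization:
\begin{enumerate}
\item $\pair{v,v}=0$ \textup{(isotropy)};
\item $q(v)=0$ \textup{(parity)};
\item $I_v=\Z[G]\zeta_v$ \textup{(primitivity)};
\item $\phi_v(\bar v)$ generates $G_v$ \textup{(coherence)}.
\end{enumerate}
\end{maintheorem}

Salter assumes at the outset that $f_*(v)$ is nonseparating. Any simple closed curve with an elevation in the class $v$ is then nonseparating, so this formulation includes his.

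\para{The conditions in brief}
Here $\pair{\cdot,\cdot}$ is the $\Z[G]$-valued intersection pairing, $I_v$ is the ideal of all values $\pair{u,v}$, and $\zeta_v$ is the sum of the elements of $G_v$. The class $v$ is the transfer of a class $\bar v$ on $X/G_v$, whose monodromy is $\phi_v(\bar v)$. Finally, $q(v)$ has a coordinate in $\Z/2$ for each double coset $D=G_vgG_v\ne G_v$ that is \emph{self-inverse}, meaning $D=D^{-1}$. It counts the double points of type $D$.

\para{An amendment to parity}
Conditions (1), (3) and (4) are those of \cite{Sal}. Salter's parity condition uses only the double cosets that contain an involution. This does not always suffice.

\begin{proposition}\label{prop:parity}
Let $C\leqslant G$ be finite cyclic.
\begin{enumerate}
\item[(a)] Suppose that every self-inverse double coset $CgC\neq C$ contains an involution, as happens whenever $|C|$ is odd or $G$ has no element of order $4$. Then, for classes with $G_v=C$, condition \textup{(2)} is equivalent to Salter's parity condition.
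\item[(b)] Otherwise there are a $G$-cover and a class $v$, with $G_v=C$ and $f_*(v)$ nonseparating, that satisfies Salter's four conditions and is not relatively geometric in any stabilization.
\end{enumerate}
\end{proposition}

Case (b) occurs for $G=\Z/4$ and $C=\Z/2$, so the sufficiency statement in \cite{Sal} is false as written. We prove it unchanged for every pair $(G,C)$ for which it is true, and with the amended $q$ for all pairs. All references to \cite{Sal} are to the arXiv version of September 2021; we have not compared later versions.

\para{Relationship with Salter's proof}
The conditions, the sheet index and the local formula of Section~\ref{sec:pairing} are Salter's. So is the plan of removing crossings with handles and then repairing the homology class by primitivity. He uses one handle per crossing. The resulting error term has to be normalized and then realized by a curve, as does a class dual to $v$, so that Dehn twists about these curves can remove it.

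We use one tube per \emph{pair} of crossings. The error term is then a sum of meridians of the tubes, and pushing the feet of the tubes removes any such sum. Since a disk can be pushed along an arbitrary loop, no auxiliary class has to be made simple. The construction consists of Lemmas~\ref{lem:tube} and~\ref{lem:push}, and no result of \cite{Sal} is assumed.

\para{Relationship with other work}
Counting double points by group elements, and checking invariance along a generic homotopy, follows Wall \cite[Chapter 5]{Wall}; the analogy with surgery theory is discussed in \cite{Sal}. Cancelling opposite intersection points with a tube is a classical device. The formula in Lemma~\ref{lem:push} is a form of the known action of point-pushing maps on the homology of covers; see Putman \cite[\S3.2]{Put} and Hadari \cite{Had}, and see Looijenga \cite{Loo} for related constructions in stabilized covers. We include a proof.

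\para{Organization}
Sections~\ref{sec:covers} and~\ref{sec:pairing} define the terms above, and Section~\ref{sec:necessary} proves Theorem~\ref{thm:B}. Section~\ref{sec:tubing} contains the two main lemmas, from which Theorem~\ref{thm:A} follows in Section~\ref{sec:proof}. Section~\ref{sec:involutions} proves Proposition~\ref{prop:parity}, which is not used elsewhere.

\section{Covers, stabilizations and tubes}\label{sec:covers}

Homology has integer coefficients, and $G$ acts on the left.

\subsection{Stabilizations}
A \emph{stabilization} of $f$ is a connected regular $G$-cover $X^+\to Y^+=Y\cup_{\Delta_0}S$ that restricts to $f$ over $Y$. Here $S$ is a connected surface with two boundary circles $\Delta_0$ and $\Delta_1$, and the cover is required to be trivial over $\Delta_1$, the new distinguished circle. A stabilization of a stabilization is again one. Up to homotopy, $X^+$ is $X$ with edges attached, so $H_1(X)\to H_1(X^+)$ is injective. We treat this map as an inclusion. In particular, stabilization does not change $G_v$.

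\subsection{Tubes}\label{sub:tubes}
Attach an annulus $A$ to $Y$ along $\Delta_0$, and extend the cover to $f:\widehat X\to\widehat Y=Y\cup A$. Thus $H_1(\widehat X)=H_1(X)$.

\begin{definition}
A \emph{tube} consists of disjoint closed disks $B,B'$ in the interior of $\widehat Y$, its \emph{feet}, and an equivariant orientation-reversing diffeomorphism $\psi:f^{-1}(B)\to f^{-1}(B')$.
\end{definition}

Any orientation-reversing diffeomorphism from a lift of $B$ to a lift of $B'$ extends uniquely to such a $\psi$. Given tubes $(B_i,B_i',\psi_i)$, $1\le i\le k$, with disjoint feet, delete the interiors of all lifted feet from $\widehat X$ and glue the resulting circles by the $\psi_i$. This gives a connected regular $G$-cover $X^+\to Y^+$. If all feet lie in $A$, it is a stabilization of $X\to Y$, which we call a \emph{stabilization by tubes}. We fix a lift $\widetilde B_i$ of each $B_i$ and define the \emph{meridians}
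\[
m_i=[\partial\widetilde B_i]\in H_1(X^+).
\]

\subsection{Transfer and coherence}
Let $v\in H_1(X)$ have finite cyclic stabilizer $C=G_v$. Taking preimages of cycles defines the transfer $H_1(X/C)\to H_1(X)^C$. It is an isomorphism: $X$ deformation retracts equivariantly to a graph with free $C$-action, and the invariant cycles of this graph are exactly the preimages of cycles of its quotient. Let $\bar v\in H_1(X/C)$ be the class with transfer $v$. Equivalently, $\bar v$ is the image of $v$ in $H_1(X/C)$ divided by $|C|$.

Let $\phi_v:H_1(X/C)\to C$ be the monodromy of $X\to X/C$. We call $v$ \emph{coherent} if $\phi_v(\bar v)$ generates $C$. Recall that a simple closed curve in $X/C$ has connected preimage in $X$ if and only if its monodromy generates $C$.

\section{The relative intersection pairing and parity}\label{sec:pairing}

\subsection{The pairing}
Write $(\cdot,\cdot)$ for algebraic intersection number, and set
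\[
\pair{u,v}=\sum_{g\in G}(u,gv)\,g\in\Z[G].
\]
The sum is finite because cycles are compact, and its coefficients add up to $(f_*u,f_*v)$. The pairing is $\Z[G]$-linear in $u$, and $\pair{v,u}=-\overline{\pair{u,v}}$, where the bar inverts group elements. Put $I_v=\{\pair{u,v}:u\in H_1(X)\}$ and, for finite $G_v$, put $\zeta_v=\sum_{g\in G_v}g$.

\begin{lemma}\label{lem:dual}
Suppose that a finite subgroup $C$ fixes $v$, and that $\pair{u,v}=\sum_{c\in C}c$ for some $u$. Then $G_v=C$ and $I_v=\Z[G]\zeta_v$.
\end{lemma}

\begin{proof}
For every $w$, the coefficients of $\pair{w,v}$ are constant on each coset $gG_v$. Taking $w=u$ gives $G_v=C$, and taking $w$ arbitrary gives $I_v\subset\Z[G]\zeta_v$. The other inclusion follows from linearity.
\end{proof}

\subsection{Double points}
Fix $v$ with finite cyclic stabilizer $C$, and write $\zeta=\zeta_v$. A \emph{representative} of $v$ is a nonempty closed oriented $1$-manifold $\delta$, immersed in $X/C$ with class $\bar v$, whose projection to $Y$ has only transverse double points. Its preimage $\Gamma$ in $X$ is $C$-invariant and has class $v$.

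Around a double point $p\in Y$, choose a disk $B$ with oriented coordinates $(x,y)$ in which the two branches are the positively directed axes. Given a lift $\widetilde B$, let $\xi$ and $\eta$ be the lifts to $\widetilde B$ of the $x$-axis and the $y$-axis. Choose $\widetilde B$ so that $\eta\subset\Gamma$. Then
\begin{equation}\label{eq:model}
\Gamma\cap f^{-1}(B)=Cg\xi\,\cup\,C\eta
\end{equation}
for some $g=g_p\in G$. The other permitted lifts are the $c\widetilde B$ with $c\in C$, and they replace $g$ by $gc^{-1}$. So the double coset $CgC$, called the \emph{index} of $p$, is well defined, and any of its elements can serve as $g$ in \eqref{eq:model}. Let $n_D(\delta)$ be the number of double points of index $D$.

The index is $C$ exactly when the two branches already cross in $X/C$. The oriented smoothing of such a crossing changes neither $[\delta]$ nor the other double points. Hence $v$ has an \emph{embedded} representative, one with $n_C(\delta)=0$.

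\begin{lemma}\label{lem:local}
We have $\pair{v,v}=0$ if and only if $n_D(\delta)=n_{D^{-1}}(\delta)$ for all $D$.
\end{lemma}

\begin{proof}
Intersect $\Gamma$ with the translates $h\Gamma'$ of an invariant parallel copy $\Gamma'$. All intersections lie over the disks around the double points. In \eqref{eq:model}, for $c,d\in C$, the arc $cg\xi$ crosses $hd\eta$ positively when $h=cgd^{-1}$, and $c\eta$ crosses $hdg\xi$ negatively when $h=cg^{-1}d^{-1}$. Therefore
\[
\pair{v,v}=\sum_p\zeta(g_p-g_p^{-1})\zeta .
\]
For $g\in D$, the product $\zeta g\zeta$ is $|C|^2/|D|$ times the sum of the elements of $D$. So each element of $D$ has coefficient $(n_D-n_{D^{-1}})\,|C|^2/|D|$ in $\pair{v,v}$.
\end{proof}

\subsection{Parity}
Isotropy says nothing about self-inverse indices. These are detected as follows.

\begin{definition}
For each double coset $D=D^{-1}\ne C$, let $q_D(v)=n_D(\delta)\bmod 2$. The \emph{parity} $q(v)$ is the family of all the $q_D(v)$.
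\end{definition}

\begin{lemma}\label{lem:invariance}
The parity does not depend on $\delta$, and is unchanged by stabilization.
\end{lemma}

\begin{proof}
A generic homotopy of $\delta$ changes its projection by isotopies and Reidemeister moves. The first move creates or removes a double point of index $C$. The second creates or removes two double points with mutually inverse indices, since the same two branches cross with opposite signs. The third changes no index. So $n_D\bmod 2$ is preserved by homotopy. It is also preserved by smoothing a crossing of index $C$, and by the reverse operation.

These operations connect any two representatives. Indeed, homotope all components to be loops at a basepoint of $X/C$. Making two loops $a,b$ cross there and smoothing replaces $a\sqcup b$ by $ab$. Thus every representative is equivalent to a single loop, and the factors of a product of loops can be separated and reassembled in any order. The claim follows because $H_1$ is the abelianization of $\pi_1$.

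Finally, a representative in $X/C$ is also one in $X^+/C$, with the same indices.
\end{proof}

\section{Necessary conditions: proof of Theorem~\ref{thm:B}}\label{sec:necessary}

Let $v=[\tilde\gamma]$, where $\tilde\gamma$ is a compact elevation of a nonseparating simple closed curve $\gamma\subset Y$. The setwise stabilizer $C$ of $\tilde\gamma$ is the deck group of the covering of circles $\tilde\gamma\to\gamma$, so it is finite cyclic and fixes $v$.

Because $\gamma$ is nonseparating, some path in $\widehat Y$ joins two disjoint disks in $A$ and crosses $\gamma$ exactly once. Lift it to a path crossing $\tilde\gamma$, and attach a tube with these disks as feet, choosing $\psi$ to match the two ends of the lift. The lift closes up to a loop in $X^+$ that meets the full preimage of $\gamma$ just once, on $\tilde\gamma$. Suitably oriented, its class $u$ satisfies $\pair{u,v}=\sum_{c\in C}c$. Lemma~\ref{lem:dual} gives $G_v=C$ and condition (3).

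The representative $\tilde\gamma/C$ has no double points, which gives (1) and (2). It is a simple closed curve with connected preimage, which gives (4). \qed

\section{Tubing and pushing}\label{sec:tubing}

The first lemma realizes $v$ up to meridians, without using primitivity.

\begin{lemma}[Tubing]\label{lem:tube}
Suppose that $v\in H_1(X)$ has finite cyclic stabilizer and satisfies \textup{(1)}, \textup{(2)} and \textup{(4)}. Then in some stabilization by tubes there is an elevation $\Gamma^+$ of a simple closed curve with
\[
[\Gamma^+]=v+\sum_{i=1}^k\zeta_v\lambda_i m_i,\qquad \lambda_i\in\Z[G].
\]
\end{lemma}

\begin{proof}
Let $C=G_v$, and let $\delta$ be an embedded representative of $v$ with preimage $\Gamma$. Call a tube \emph{adapted} if $\psi$ carries the oriented arcs of $\Gamma$ over $B$ to the arcs of $\Gamma$ over $B'$ with their orientations reversed. When adapted tubes are attached, the part of $\Gamma$ outside the lifted feet closes up to a $C$-invariant oriented multicurve $\Gamma^+$. Write $\delta^+=\Gamma^+/C$.

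\smallskip
\emph{Step 1: cancel the double points.}
No double point has index $C$. By Lemma~\ref{lem:local} and parity, the double points can therefore be divided into pairs $p,p'$ with mutually inverse indices $CgC$ and $Cg^{-1}C$. For suitable lifts $\widetilde B,\widetilde B'$ of small disks around $p,p'$, the parts of $\Gamma$ over these disks are
\[
Cg\xi\cup C\eta\qquad\text{and}\qquad C\xi'\cup Cg\eta'.
\]
The second expression is \eqref{eq:model} for $g^{-1}$, after translating the chosen lift by $g^{-1}$. The orientation-reversing map $\widetilde B\to\widetilde B'$ given by $(x,y)\mapsto(-y,-x)$ sends $\xi$ to $-\eta'$ and $\eta$ to $-\xi'$, so it defines an adapted tube. Attach one for each pair. All double points have now been cut out, so $\delta^+$ projects injectively to $Y^+$.

\smallskip
\emph{Step 2: join the components.}
If $\delta^+$ is disconnected, pick points on two of its components, away from the existing feet. Over small disks around their projections, $\Gamma$ has the form $C\xi$ and $C\xi'$ for suitable lifts and oriented coordinates. The map $(x,y)\mapsto(-x,y)$ defines an adapted tube, which replaces the two components by their connected sum. Repeat until $\delta^+$ is a single circle. Its projection is a simple closed curve in $Y^+$.

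Now move all the feet into $A$ by an isotopy of $\widehat Y$. Its equivariant lift carries $\Gamma$ and the maps $\psi_i$ along, and does not change $[\Gamma]=v\in H_1(\widehat X)$. So we may assume that $X^+$ is a stabilization by tubes.

\smallskip
\emph{Step 3: compute the class.}
Form a space $W$ from $\widehat X/C$ by identifying the lifted feet via the $\psi_i$, \emph{without} deleting their interiors. Then $W$ is $X^+/C$ with a $2$-cell attached along each circle lying over a $\partial B_i$. Since the tubes are adapted, the arcs of $\delta$ over $B_i$ and $B_i'$ cancel in $W$, so $\delta$ and $\delta^+$ define the same cycle in $W$. Thus $[\delta^+]-\bar v$ lies in the kernel of $H_1(X^+/C)\to H_1(W)$, which is generated by the attaching circles.

Each attaching circle is the homeomorphic image of some $g\,\partial\widetilde B_i$. It therefore has transfer $\zeta_vg\,m_i$ and trivial monodromy. The first fact gives the formula for $[\Gamma^+]$. The second shows that $\delta^+$ has monodromy $\phi_v(\bar v)$, which generates $C$ by coherence. Hence $\Gamma^+$ is connected, and is an elevation of the projection of $\delta^+$.
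\end{proof}

The second lemma supplies diffeomorphisms that add meridians to a class.

\begin{lemma}[Pushing]\label{lem:push}
Let $X^+$ be a stabilization by tubes. For every $i$ and every $a\in H_1(X)$, there is a $G$-equivariant diffeomorphism $F$ of $X^+$ that fixes all the meridians and satisfies
\[
F_*(z)=z+\pair{z,a}\,m_i\qquad\text{for all }z\in H_1(X).
\]
\end{lemma}

\begin{proof}
Represent $a$ by a loop $\alpha$ in $\widehat X$, based at the center $b$ of $\widetilde B_i$, whose projection avoids all feet other than $B_i$. Push $B_i$ around this projection. That is, choose an isotopy of $\widehat Y$ from the identity, supported away from the boundary and the other feet, which moves $f(b)$ along $f\circ\alpha$ and ends at a map equal to the identity near $B_i$. Its lift $\Phi_t$ with $\Phi_0=\mathrm{id}$ is equivariant, and $\Phi_t(b)=\alpha(t)$. Since $\alpha$ is closed, $\Phi_1$ is the identity near every lifted foot. So $\Phi_1^{-1}$ induces an equivariant diffeomorphism $F$ of $X^+$ that fixes the meridians.

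Let $z$ be a cycle in $X$, and let $X^\circ$ be $\widehat X$ with the interiors of the lifted feet deleted. The cycles $\Phi_t^{-1}(z)$, $0\le t\le1$, sweep out a $2$-chain $\Sigma$ in $\widehat X$ with boundary $F(z)-z\subset X^\circ$. The group $H_2(\widehat X,X^\circ)$ is free abelian on the lifted feet, and the coordinates of $[\Sigma]$ are its degrees at their centers.

The chain $\Sigma$ misses the lifts of all feet other than $B_i$. It passes through $gb$ exactly when $\Phi_t(gb)=g\alpha(t)$ lies on $z$, with the sign of that crossing. So its degree at $gb$ is $(z,ga)$, and $[\Sigma]=\sum_g(z,ga)[g\widetilde B_i]$. Taking boundaries gives
\[
[F(z)]-[z]=\sum_{g\in G}(z,ga)\,[g\,\partial\widetilde B_i]
\]
in $H_1(X^\circ)$, and hence in $H_1(X^+)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Necessity is Theorem~\ref{thm:B}, applied to a stabilization in which $v$ is realized. For sufficiency, replace $X$ by a stabilization in which the conditions hold. Lemma~\ref{lem:tube} gives a further stabilization $X^+$ and an elevation $\Gamma^+$ of a simple closed curve with
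\[
[\Gamma^+]=v+\sum_{i=1}^k\zeta_v\lambda_im_i.
\]
By primitivity there is $u\in H_1(X)$ with $\pair{u,v}=\zeta_v$. The classes $a_i=-\overline{\lambda_i}\,u$ satisfy $\pair{v,a_i}=\zeta_v\lambda_i$. Let $F_i$ be the map given by Lemma~\ref{lem:push} for $i$ and $a_i$. Each $F_i$ is equivariant and fixes all meridians, so the composite $F=F_1\cdots F_k$ satisfies $F_*(v)=[\Gamma^+]$.

Being equivariant, $F$ covers a diffeomorphism of $Y^+$. Therefore $F^{-1}(\Gamma^+)$ is an elevation of a simple closed curve $\gamma\subset Y^+$, and its class is $v$. Finally, $f_*(v)$ is a multiple of $[\gamma]$ and $(f_*u,f_*v)=|G_v|\neq0$, so $\gamma$ is nonseparating. \qed

\section{Parity and involutions: proof of Proposition~\ref{prop:parity}}\label{sec:involutions}

\para{Salter's invariant}
Let $\Gamma$ be the preimage of an embedded representative $\delta$ of $v$, and let $C=G_v$. For an involution $g\notin C$, the invariant of \cite[Definition 4.3]{Sal} is
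\[
q_g(v)=\frac{|\Gamma\cap g\Gamma|}{2\,|C\cap gCg^{-1}|}\bmod 2 .
\]
Put $D=CgC$. The count in Lemma~\ref{lem:local}, taken without signs, gives
\[
|\Gamma\cap g\Gamma|=2n_D(\delta)\,|C|^2/|D|=2n_D(\delta)\,|C\cap gCg^{-1}|.
\]
Thus $q_g(v)=q_D(v)$. An involution in $C$ imposes no condition: there $g\Gamma=\Gamma$, and the local formula through which parity is used in \cite[Lemma 4.7]{Sal} gives $n_C(\delta)=0$. So Salter's condition says that $q_D(v)=0$ for those $D\neq C$ that contain an involution.

\para{Proof of (a)}
The equivalence follows from this description. It remains to check the two special cases. Let $D=CgC\ne C$ be self-inverse, say $g^{-1}=cgd$ with $c,d\in C$. Then $h=gc\in D$ satisfies $h^2=d^{-1}c\in C$. If $|C|$ is odd, or $G$ has no element of order $4$, then $h^2$ has odd order $r$. So $h^r\in hC\subset D$ is an involution.

\para{Proof of (b)}
Let $D=CgC\neq C$ be self-inverse and contain no involution. Let $Y$ have genus $n+2$ and one boundary circle, where $G$ has $n$ generators, and let $a_j,b_j$ be standard generators of $\pi_1(Y)$. Define a cover by sending $a_1,\dots,a_n$ to generators of $G$, sending $a_{n+1}$ to a generator of $C$, and sending $a_{n+2}$ and all the $b_j$ to $1$. It is trivial over the boundary and over the last handle.

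Realize $a_{n+1},a_{n+2},b_{n+2}$ by simple closed curves in their respective handles, with the last two crossing once. Let $\omega$ be an elevation of $a_{n+1}$ with stabilizer $C$. Let $\alpha,\beta$ be lifts of $a_{n+2},b_{n+2}$ to the same sheet, oriented so that $(\alpha,\beta)=1$. Put
\[
\Gamma=\omega\cup Cg\alpha\cup C\beta,\qquad v=[\Gamma].
\]
Since $\pair{[\alpha],v}=\sum_{c\in C}c$, Lemma~\ref{lem:dual} shows that $G_v=C$ and that (3) holds. The class $f_*(v)$ is $|C|$ times the class of a nonseparating curve. Only $\omega$ contributes to the monodromy of $\Gamma/C$, so (4) holds. There is exactly one double point, and its index is $D=D^{-1}$. Hence (1) holds, and so does Salter's parity condition.

However, $q_D(v)=1$, and by Lemma~\ref{lem:invariance} this persists in every stabilization. By Theorem~\ref{thm:B}, $v$ is never relatively geometric. \qed

\medskip
The smallest example is $G=\{1,g,g^2,g^3\}$, with $C=\{1,g^2\}$ and $D=\{g,g^3\}$. The step of the original proof that it contradicts is \cite[Lemma 8.2]{Sal}: here $\zeta_v(g-g^{-1})\zeta_v=0$, although no $h\in D$ satisfies $h-h^{-1}=0$.

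\end{document}
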